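# Exact Theory of Energy Transfer to Small and Chaotic Quantum Systems Induced by Reversal of an External Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a finite quantum system whose zero-field Hamiltonian belongs to the Gaussian orthogonal or symplectic ensemble, driven by reversing a field that is odd under time reversal. The level diagram is then traversed twice, once in each direction. We obtain all the ensemble-averaged transition probabilities exactly, as one contour integral, for any even number of levels and any speed. They give the energy transfer with no adjustable constant. Phase coherence survives the average, however many anticrossings are passed. It shifts the number of particle-hole pairs by a universal amount, $-1/4$ in the orthogonal case and $+1/4$ in the symplectic case, in both the Landau-Zener and the Kubo regimes. It also adds to the absorbed energy a term that an incoherent network of anticrossings misses.

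---

When the discreteness of its spectrum matters, a chaotic quantum system absorbs energy from a slowly varying field through transitions at anticrossings. Higashiyama and Shimizu [1] proposed to predict this energy, beyond linear response, by the random-probability network (RPN) method. It replaces the anticrossings by randomly placed "bridges" and multiplies their transition probabilities. They tested the method on an out-and-back protocol, fitting one constant $K$, and argued that phase coherence is washed out when many anticrossings are passed.

For random-matrix Hamiltonians, Wilkinson [2] obtained the absorption rate in the slow (Landau-Zener) and fast (Kubo) limits. Interference corrections are known as loop expansions about the fast limit [3–5]. The work closest to ours is that of Basko, Skvortsov and Kravtsov [4], who found a negative one-loop correction for periodic driving that is symmetric in time. Intermediate speeds have been studied by simulations and classical hopping models [6]. Exact results on multistate Landau-Zener problems concern a few matrix elements [7] or specially tuned couplings [8]. To our knowledge, no time-reversal-symmetric random-matrix drive has been solved at all speeds. In this Letter we solve one, *without assuming isolated anticrossings, random phases, or a large number of levels*.

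Let $\hbar=1$, and let the number $N$ of levels be even. Let $\Theta$ be the antiunitary time reversal, with $\Theta^2=\epsilon=\pm1$, and write $X^R=\Theta X^\dagger\Theta^{-1}$. The Hamiltonian is

$$
H(t)=H_0+vtB,\qquad H_0=D+V,\qquad v>0. \tag{1}
$$

Here $B=-B^R$ is any fixed Hermitian matrix with nondegenerate eigenvalues $E_1<\dots<E_N$, so that $E_{N+1-n}=-E_n$. It represents, for example, the coupling to a magnetic field. The Hermitian matrix $D=D^R$ is fixed, commutes with $B$, and may be zero. The Hermitian matrix $V=V^R$ is random, with density proportional to $\exp(-\mathrm{tr}\,V^2/4\sigma^2)$. This is the orthogonal ensemble for $\epsilon=1$ and the symplectic ensemble for $\epsilon=-1$.

The sweep is equivalent to a bounded, smooth protocol. With $\tan\theta=vt$ and $dt'=dt/\cos\theta$, the same evolution is generated by

$$
H_0\cos\theta+B\sin\theta,\qquad d\theta/dt'=v\cos^3\theta. \tag{2}
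$$

This Hamiltonian goes from $-B$ to $B$, and has the same spectrum at $\theta$ and $-\theta$. As in Ref. [1], therefore, *every anticrossing is passed twice, and the energy changes only through transitions*.

The initial eigenstates obey $-B|n\rangle=E_n|n\rangle$. The final ones are $|\bar n\rangle=\Theta|n\rangle$, with $B|\bar n\rangle=E_n|\bar n\rangle$. Let $U(t,s)$ be the propagator of Eq. (1) and $\mathbb E$ the average over $V$. We define

$$
S_{mn}=\langle\bar m|U(L,-L)|n\rangle,\qquad P_{mn}=\lim_{L\to\infty}\mathbb E|S_{mn}|^2. \tag{3}
$$

The mean energy change of level $n$ is $\langle\Delta E_n\rangle=\sum_m(E_m-E_n)P_{mn}$. Following Ref. [1], we also consider the integrated energy change $A_n=\sum_{k\le n}\langle\Delta E_k\rangle$. If the lowest $n$ levels are filled with free fermions, $A_n$ is the absorbed energy, and $\mathcal N_n=\sum_{m>n\ge k}P_{mk}$ is the number of particle-hole pairs created.

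Our main result is the following. Put

$$
b_n=\frac{vE_n}{2\pi\sigma^2},\qquad \Phi_m(z)=\prod_{k=1}^{m}\frac{z+b_k+\frac12}{z+b_k-\frac12}. \tag{4}
$$

*For $n\le m$ and $m+n\le N+1$,*

$$
P_{mn}=(1+\epsilon\delta_{mn})\oint_{\mathcal C}\frac{dz}{2\pi i}\,\frac{2z}{2z-\epsilon}\,
\frac{\Phi_{m-1}(z)\,\Phi_{n-1}(-z)}{(b_m-\frac12+z)(b_n-\frac12-z)}, \tag{5}
$$

*where $\mathcal C$ is a tight counterclockwise loop around the segment $[b_1-\frac12,\,b_n-\frac12]$. The other elements follow from $P_{mn}=P_{nm}=P_{N+1-m,N+1-n}$.*

Equation (5) is a finite sum of residues and gives every $\langle\Delta E_n\rangle$. The integrated energy change obeys

$$
A_n=\frac{x_n/2-\epsilon\,\mathcal N_n}{\rho_n+v/2\pi\sigma^2},\qquad x_n=-4\sum_{k\le n}b_k. \tag{6}
$$

Here $1/\rho_n$ is the average of the mean spacings $(E_m-E_k)/(m-k)$ over $k\le n<m$, with weights proportional to $(m-k)P_{mk}$. Thus $\rho_n$ is a smeared density of states, and for an equidistant spectrum it is exactly the inverse spacing. For $n\le N/2$ the number of pairs is

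$$
\mathcal N_n=\int_{-\infty}^{\infty}\frac{dy}{2\pi}\,\frac{4y^2\,[1-F_n(y)]}{1+4y^2}
+\frac{1-\epsilon}{4}\Big[1-\prod_{k\le n}\frac{b_k+1}{b_k-1}\Big],
\qquad
F_n(y)=\prod_{k\le n}\frac{y^2+(b_k+\frac12)^2}{y^2+(b_k-\frac12)^2}. \tag{7}
$$

We derive these results in five steps. The idea is to obtain a closed linear equation for $P$ without solving the Schrödinger equation for any individual $V$.

**Step 1:** Integrate by parts over the ensemble. Regard $U=U(L,-L)$ as a function of an arbitrary Hermitian $H_0$. Let $\partial_Y$ be the derivative with respect to $H_0$ in the direction $Y$, extended linearly to complex $Y$.

Replacing $H_0$ by $H_0^R$ replaces $H(t)$ by $H(-t)^R$. Since $R$ is linear and reverses products, it replaces $U$ by $U^R$. Also $\langle\bar m|X^R|n\rangle=\epsilon\langle\bar n|X|m\rangle$ for any $X$. At $H_0=H_0^R$ we thus have

$$
S_{mn}=\epsilon S_{nm},\qquad \partial_{Y^R}S_{mn}=\epsilon\,\partial_YS_{nm}.
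$$

Conjugating $H_0$ by $e^{isB}$ conjugates $U$ in the same way. Because $[B,D]=0$, differentiation in $s$ gives

$$
\partial_{[B,V]}S_{mn}=(E_m+E_n)S_{mn}.
$$

Choose an orthonormal basis $\{e_\alpha\}$ of the Hermitian matrices, each even or odd under $R$. Then $V=\sum_{\rm even}V_\alpha e_\alpha$, with independent Gaussian $V_\alpha$ of variance $2\sigma^2$. Multiply the last equation by $S_{mn}^*$, average, and integrate by parts in each $V_\alpha$. All derivatives are bounded at fixed $L$, so this is legitimate. The second derivatives of $S_{mn}$ drop out, because $i[B,\cdot\,]$ is an antisymmetric map of the even subspace to itself. Hence

$$
(E_m+E_n)\,\mathbb E|S_{mn}|^2=2\sigma^2\sum_{\rm even}\mathbb E\big[\partial_{e_\alpha}S_{mn}^*\;\partial_{[B,e_\alpha]}S_{mn}\big].
$$

Now use $2\sum_{\rm even}e_\alpha\otimes e_\alpha=\sum_{\rm all}e_\alpha\otimes(e_\alpha+e_\alpha^R)$ and $[B,e_\alpha^R]=[B,e_\alpha]^R$. For fixed $m,n$ we obtain

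$$
v(E_m+E_n)\,\mathbb E|S_{mn}|^2=\sigma^2\,\mathbb E[Z_{mn}+\epsilon Z_{nm}],\qquad
Z_{m'n'}=\sum_{\rm all}\partial_{e_\alpha}S_{mn}^*\;\partial_{[vB,e_\alpha]}S_{m'n'}. \tag{8}
$$

The term $Z_{nm}$ is the interference between time-reversed histories.

**Step 2:** Reduce $Z_{m'n'}$ to boundary terms. Let $\chi(t)=U(t,L)|\bar m\rangle$ and $\psi(t)=U(t,-L)|n\rangle$, and define $\chi',\psi'$ likewise with $m',n'$. First-order perturbation theory gives $\partial_YS_{m'n'}=-i\int_{-L}^{L}\langle\chi'(t)|Y|\psi'(t)\rangle\,dt$. By completeness of the $e_\alpha$,

$$
Z_{m'n'}=\int_{-L}^{L}\!\int_{-L}^{L} ds\,dt\,\big\langle\chi'(t)\big|\,\big[vB,\,|\chi(s)\rangle\langle\psi(s)|\big]\,\big|\psi'(t)\big\rangle .
$$

Put $Q(s,t)=\langle\chi'(t)|\chi(s)\rangle\langle\psi(s)|\psi'(t)\rangle$. Since $H(t)-H(s)=(t-s)vB$, the Schrödinger equation shows that the integrand equals

$$
\frac{(\partial_s+\partial_t)Q(s,t)}{i(t-s)}.
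$$

This is the identity behind the classical $r$-matrix computation of Poisson brackets of monodromy matrices [9]. Integrating along the lines $t-s=\pm\tau$, we find

$$
Z_{m'n'}=\int_0^{2L}\frac{d\tau}{i\tau}\big[Q(L-\tau,L)-Q(L,L-\tau)\big]
+\int_0^{2L}\frac{d\tau}{i\tau}\big[Q(\tau-L,-L)-Q(-L,\tau-L)\big]. \tag{9}
$$

**Step 3:** Let $L\to\infty$. Put $a=1+\|H_0\|$, and suppose that $L\ge ca^2$ with $c$ large. All constants in this step depend only on $vB$.

For $|t|\ge\sqrt L$, the eigenvalues $\omega_k(t)$ of $H(t)$ have gaps of order $|t|$ and bounded derivatives. The spectral projectors are those of $B+H_0/vt$. They are within $O(a/|t|)$ of their limits, and their time derivatives are $O(a/t^2)$. The nonadiabatic coupling is therefore integrable, and for such $s,t$ of the same sign,

$$
U(t,s)=\sum_k e^{-i\int_s^t\omega_k}\,\Pi_k+O\!\Big(\frac{a}{\min(|s|,|t|)}\Big). \tag{10}
$$

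Here $\Pi_k=|\bar k\rangle\langle\bar k|$ for positive times and $|k\rangle\langle k|$ for negative times. In particular $|S_{mn}|$ converges, so the limit in Eq. (3) exists.

In the first integral of Eq. (9), write $t=L-\tau$ and distinguish three ranges.

(i) For $\tau\le L^{-3/4}$ we have $U(t,L)=e^{i\tau LvB}+O(a\tau)$. The square bracket is then

$$
2i\,\delta_{mm'}\sum_kS_{kn}^*S_{kn'}\sin[\tau Lv(E_m-E_k)]+O(a\tau).
$$

This range contributes $\pi\delta_{mm'}\sum_k\mathrm{sgn}(m-k)S_{kn}^*S_{kn'}+O(aL^{-1/4})$, where $\mathrm{sgn}\,0=0$.

(ii) The range $|t|\le\sqrt L$ contributes $O(L^{-1/2})$, because $|Q|\le1$.

(iii) Elsewhere we insert Eq. (10), whose error contributes $O(aL^{-1}\ln L)$. Each $Q$ becomes a finite sum of bounded constants times $\exp[i\int^t(\omega_j-\omega_k)]$. One integration by parts bounds the terms with $j\ne k$ by $O(L^{-1/4})$.

The terms with $j=k$ cancel. For $t>0$, both $Q(t,L)$ and $Q(L,t)$ contain the same such term, $\delta_{mm'}S_{mn}^*S_{mn'}$. For $t<0$, they contain $S_{mn}^*S_{m'n'}$ multiplied by $\delta_{m'+n,N+1}$ and by $\delta_{m+n',N+1}$, respectively. These factors agree when $(m',n')=(m,n)$. When $(m',n')=(n,m)$, both vanish because $N$ is even.

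The second integral is treated in the same way, with the roles of $\chi$ and $\psi$ exchanged. For the two index pairs needed in Eq. (8), we obtain

$$
Z_{m'n'}=\pi\delta_{mm'}\sum_k\mathrm{sgn}(m-k)S_{kn}^*S_{kn'}+\pi\delta_{nn'}\sum_k\mathrm{sgn}(n-k)S_{mk}^*S_{m'k}+O(aL^{-1/4}). \tag{11}
$$

For $L<ca^2$ we have instead the trivial bound $Z_{m'n'}=O(L^2)=O(a^4)$. Dominated convergence thus applies to Eq. (8), and gives the closed equation

$$
(b_m+b_n)P_{mn}=\frac{1+\epsilon\delta_{mn}}{2}\sum_k\big[\mathrm{sgn}(m-k)P_{kn}+\mathrm{sgn}(n-k)P_{mk}\big]. \tag{12}
$$

*All interference between time-reversed histories is contained in the factor $1+\epsilon\delta_{mn}$.*

**Step 4:** Solve Eq. (12). We allow $\epsilon=0$ as well, for later use. Define $G_{mn}=\sum_{j>m}\sum_{k\le n}P_{jk}$. Since the rows and columns of $P$ sum to one, $G_{m0}=0$ and $G_{0n}=n$, and Eq. (12) becomes

$$
\begin{aligned}
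(b_m+b_n)P_{mn}&=(1+\epsilon\delta_{mn})(G_{m-1,n-1}-G_{mn}),\\
P_{mn}&=G_{m-1,n}+G_{m,n-1}-G_{mn}-G_{m-1,n-1}.
\end{aligned} \tag{13}
$$

For $m+n\le N+1$ we have $b_m+b_n\le0$, strictly so if $m=n$. The coefficient of $G_{mn}$ is then nonzero, and Eq. (13) determines $G$ recursively in this triangle. Equation (12) is invariant under transposition and under $(m,n)\to(N+1-m,N+1-n)$. Uniqueness therefore gives the symmetries stated below Eq. (5).

Symmetry of $P$ implies $G_{n-1,n}=G_{n,n-1}+1$. With this relation, the recursion closes in the wedge $n\le m$, $m+n\le N+1$, starting from $G_{m0}=0$. We claim that its solution is

$$
G_{mn}=-\oint_{\mathcal C}d\nu\,\Phi_m(z)\Phi_n(-z),\qquad d\nu=\frac{2z}{2z-\epsilon}\,\frac{dz}{2\pi i}. \tag{14}
$$

In the wedge, the poles $\frac12-b_k$ of $\Phi_m(z)$ and the point $\epsilon/2$ all lie to the right of $\mathcal C$. Hence $G_{m0}=0$, as required.

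Put $p=(b_m-\frac12+z)^{-1}$, $q=(b_n-\frac12-z)^{-1}$ and $\Psi=\Phi_{m-1}(z)\Phi_{n-1}(-z)$. Raising $m-1$ to $m$ multiplies $\Psi$ by $1+p$, and raising $n-1$ to $n$ multiplies it by $1+q$. Since $p+q+pq=(b_m+b_n)pq$, Eq. (14) gives

$$
G_{m-1,n-1}-G_{mn}=(b_m+b_n)J,\qquad J=\oint_{\mathcal C}d\nu\,\Psi pq.
$$

For $m>n$, the second line of Eq. (13) gives $P_{mn}=J$, so the first line holds. For $m=n$, we use $G_{n-1,n}=G_{n,n-1}+1$ and $q-p=2zpq$ to get

$$
P_{nn}=1+\oint_{\mathcal C}d\nu\,\Psi pq\,(1+2z)=(1+\epsilon)J+1+\oint_{\mathcal C}\frac{dz}{2\pi i}\,2z\,\Psi pq .
$$

The last integrand is odd in $z$, so its residues at opposite poles are equal. It behaves as $-2/z$ at infinity, and $\mathcal C$ encloses exactly its poles in the left half plane. The last integral is therefore $-1$. Thus $P_{nn}=(1+\epsilon)J$, and the first line of Eq. (13) holds again. This proves Eqs. (14) and (5).

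**Step 5:** Evaluate the energy change. Sum Eq. (12) over $m$, using $\sum_m\mathrm{sgn}(m-k)=N+1-2k$ and $G_{nn}=\mathcal N_n$. The result is the sum rule

$$
\sum_m\big[(b_m-b_n)+(m-n)\big]P_{mn}=-2b_n-\epsilon(\mathcal N_n-\mathcal N_{n-1}). \tag{15}
$$

Now sum over the lowest $n$ initial levels. Transitions among them cancel because $P$ is symmetric, leaving

$$
\sum_{m>n\ge k}\big[(b_m-b_k)+(m-k)\big]P_{mk}=x_n/2-\epsilon\,\mathcal N_n. \tag{16}
$$

Since $A_n=\sum_{m>n\ge k}(E_m-E_k)P_{mk}$, this is Eq. (6).

For Eq. (7), write Eq. (14) as $\mathcal N_n=\oint_{\mathcal C}d\nu\,[1-\Phi_n(z)\Phi_n(-z)]$. The integrand is $O(z^{-2})$, so $\mathcal C$ can be opened onto the imaginary axis $z=iy$, where only the even part contributes. For $\epsilon=-1$ the contour crosses the pole at $z=-\frac12$, which gives the second term of Eq. (7). This completes the derivation.

To check Eq. (5), we compare it with a result that is known for every individual $V$. The Brundobler-Elser formula [7] states that the probability of staying in the diabatic state of extreme slope is

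$$
\exp\Big[-2\pi\sum_{k>1}\frac{|\langle k|V|1\rangle|^2}{v(E_k-E_1)}\Big].
$$

These couplings are independent complex Gaussians of variance $\sigma^2(1+\epsilon\delta_{kN})$. Averaging over them gives

$$
P_{N1}=\frac{2|b_1|}{2|b_1|+1+\epsilon}\prod_{k=2}^{N-1}\frac{b_k-b_1}{b_k-b_1+1},
$$

which is exactly the single residue in Eq. (5). For $\epsilon=-1$, Eq. (5) also gives $P_{nn}=0$, in agreement with the no-scattering theorem of Li and Sinitsyn [10].

We next isolate the effect of coherence. Consider an incoherent network whose $N$ lines initially carry the slopes $-b_1,\dots,-b_N$. Each pair of slopes is exchanged once, at a bridge between adjacent lines. At a bridge with slope difference $u$, the system changes line with probability $r=u/(1+u)$. This is the Landau-Zener probability averaged over a complex Gaussian coupling of variance $\sigma^2$.

Let $\mathbf w$ be the stochastic matrix of a bridge. Let $Y$ be the matrix with the current slopes on its diagonal and $Y_{jk}=-\frac12\mathrm{sgn}(j-k)$ elsewhere. Direct multiplication shows that $Y_{\rm after}\mathbf w=\mathbf wY_{\rm before}$, the only nontrivial condition being $r=(1-r)u$. The product of all the $\mathbf w$ therefore satisfies Eq. (12) with $\epsilon=0$. In this case Eq. (13) is a form of the four-point relation of the stochastic six-vertex model, where contour integrals like Eq. (14) are familiar [11].

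By Step 4, this network creates $\mathcal N_n^0=\int\frac{dy}{2\pi}(1-F_n)$ pairs. Subtracting from Eq. (7), we find

$$
\mathcal N_n-\mathcal N_n^0+\frac\epsilon4=\int\frac{dy}{2\pi}\frac{F_n(y)}{1+4y^2}-\frac{1-\epsilon}{4}\prod_{k\le n}\frac{b_k+1}{b_k-1}.
$$

Put $\Gamma_n=\sum_{k\le n}|b_k|/(|b_k|+\frac12)^2$. Applying $1-s\le e^{-s}$ to each factor gives $F_n\le\exp[-2\Gamma_n/(1+4y^2)]$. In the same way, the square of the last product is at most $e^{-\Gamma_n}$. The substitution $2y=\cot(\phi/2)$ then yields

$$
\Big|\mathcal N_n-\mathcal N_n^0+\frac{\epsilon}{4}\Big|\le\frac14e^{-\Gamma_n}I_0(\Gamma_n)+\frac12e^{-\Gamma_n/2}=O(\Gamma_n^{-1/2}), \tag{17}
$$

where $I_d$ is the modified Bessel function.

*The correction thus tends to $-\epsilon/4$, whatever the spectrum and the speed, whenever $\Gamma_n\to\infty$.* For $\sigma^2\sim1/N$, $|E_k|\sim1$ and $n\sim N$, we have $\Gamma_n\sim N^2v/(1+Nv)^2$. This is large for $N^{-2}\ll v\ll1$, a range that extends on both sides of the crossover from Landau-Zener to Kubo behavior at $v\sim N^{-3/2}$ [6]. The value $\mp1/4$ is the same as the weak-localization correction to the transmission through a chaotic cavity [12].

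For slow driving the results take a scaling form. Take $\epsilon=1$ and $\eta=|b_1|\ll1$. Then $\ln F_n=-[1+O(\eta^2)]\,2x_n/(1+4y^2)$, uniformly in $y$. Inserting this in Eq. (7) gives

$$
\mathcal N_n=f(x_n)\,[1+O(\eta^2)],\qquad f(x)=\frac14\int_0^xe^{-s}\big[I_0(s)+I_1(s)\big]\,ds. \tag{18}
$$

The error is uniform in $x_n$, because $f$ is increasing and concave. By Eq. (6), the absorbed energy is the incoherent expression ($\epsilon=0$) multiplied by $1-2f(x_n)/x_n$. This factor is $1/2$ for $x_n\ll1$, and behaves as $1-\sqrt{2/\pi x_n}$ for $x_n\gg1$.

If $\eta\to0$ and $x_n\to x>0$, the contour in Eq. (5) may be fixed to a small circle about $z=-\frac12$. Put $\zeta=(z+\frac12)/(z-\frac12)$. For fixed $d=m-n\ge0$, the integral tends to

$$
\oint\frac{d\zeta}{2\pi i\zeta}\,\frac{1+\zeta}{2}\,\zeta^d\,e^{x(\zeta+\zeta^{-1}-2)/2}.
$$

Hence

$$
P_{n+d,n}\to\frac{1+\delta_{d0}}{2}\,e^{-x}\big[I_{|d|}(x)+I_{|d|+1}(x)\big]. \tag{19}
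$$

This distribution has variance $x-2f(x)$, which exhausts the sum rule (16). No weight therefore escapes to distant levels, and for a smooth spectrum $\rho_n$ becomes the local density of states. In this limit Eqs. (6) and (18) *predict the integrated energy change from the smeared density of states, $v$ and $\sigma$ alone*.

The RPN method differs from the network used above in that it passes the same bridges on the way back. This does not restore the missing term. Take a homogeneous RPN with $\mu$ Poisson-distributed bridges per pair of adjacent lines. Let their probabilities $r$ be independent, with any fixed law such that $\kappa=\overline{r(1-r)}>0$.

If $\mathbf W$ is the matrix of the outward trip, the round trip gives $\mathbf W^{T}\mathbf W$. Its averaged elements form the distribution $g_d$ of the distance between two walkers that start together and use the same bridges independently. As $\mu$ increases, the walkers split to $d=\pm1$, or merge, at rate $2\kappa$ each. Adjacent walkers exchange places at rate $\overline{r^2}$, and all other unit steps have rate $2\bar r$. Thus

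$$
\frac{dg_0}{d\mu}=-4\kappa(g_0-g_1),\qquad \frac{d}{d\mu}\sum_dd^2g_d=4\bar r-4\overline{r^2}\,(g_0-g_1).
$$

Integration gives

$$
\sum_dd^2g_d=4\bar r\mu-\frac{\overline{r^2}}{\kappa}\,(1-g_0). \tag{20}
$$

The RPN departs from plain diffusion by a bounded amount, whatever the fixed value of $K$. The exact departure is $-2f(x)\simeq-\sqrt{2x/\pi}$, which grows without bound. Passing many anticrossings makes the interference term smaller relative to the diffusive one, but larger in absolute size.

Our results are averages over the ensemble, and we have not shown that a single system follows them after averaging over an energy window. They also rely on the protocol (2) and on a field that is odd under time reversal. When $H$ is real at all times, as for the coupled rotators of Ref. [1], the map $i[B,\cdot\,]$ of Step 1 leaves the ensemble. An exact solution of that case remains open.

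We close with the direction of the energy flow. For $\epsilon=1$, Eq. (13) turns the right side of Eq. (15) into $-b_n(2-P_{nn})$. Measured in the coordinate $n+b_n$, every level therefore drifts toward the center of the band, at every speed. For an equidistant spectrum with $b_{n+1}-b_n=s$, this reads

$$
\langle\Delta E_n\rangle=-\frac{s}{1+s}\,(2-P_{nn})\,E_n. \tag{21}
$$

When the density of states peaks at the center, the drift agrees with the tendency to climb it that was noted in Ref. [1]. Its strength is reduced by exactly the probability of returning to the initial level.
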